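\documentclass[12pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{mathpazo}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\class}[1]{\textup{#1}}
\newcommand{\QRG}{\class{QRG}(1)}
\newcommand{\CQRG}{\class{CQRG}(1)}
\newcommand{\MQRG}{\class{MQRG}(1)}
\newcommand{\QMA}{\class{QMA}}
\newcommand{\PP}{\class{PP}}
\newcommand{\PSPACE}{\class{PSPACE}}
\newcommand{\tr}{\operatorname{Tr}}
\newcommand{\E}{\operatorname{E}}
\newcommand{\I}{I}
\newcommand{\K}{\mathcal{K}}
\newcommand{\reg}[1]{\mathsf{#1}}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\ket}[1]{\lvert #1\rangle}
\newcommand{\bra}[1]{\langle #1\rvert}
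\newcommand{\eps}{\varepsilon}
\newcommand{\lmin}{\lambda_{\min}}

\begin{document}

\title{One-turn quantum refereed games with a measured\\
  message are no harder than QMA}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  In a one-turn quantum refereed game, two competing players each send a
  quantum state to an efficient referee, who names the winner.
  Ghosh and Watrous showed that the class $\CQRG$, in which one message is
  classical, lies in $\exists\cdot\PP$, and that the larger class $\MQRG$, in
  which one message is measured before the other is examined, lies in
  $\class{P}\cdot\PP$.
  We improve both results by proving
  $\MQRG\subseteq\class{P}^{\PP}\cap\class{ZPP}^{\QMA}$.
  The second containment is a quantum analogue of Cai's theorem
  $\class{S}_2^p\subseteq\class{ZPP}^{\class{NP}}$, and it determines the
  complexity of both classes up to zero-error Turing reductions.
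  The measurement hypothesis cannot be removed by a black-box argument:
  relative to a unitary oracle, the unrestricted class $\QRG$ is not contained
  in $\class{BPP}^{\QMA}$.
  We also give a classical oracle relative to which $\QRG$ does not contain
  $\PP$, and so differs from $\PSPACE$.
\end{abstract}

\section{Introduction}

Debates between two unbounded players before an efficient referee characterize
several familiar complexity classes.
The shortest debate has a single turn, in which the players, Alice and Bob,
submit their messages simultaneously.
With classical messages this model defines the symmetric alternation class
$\class{S}_2^p$ of Canetti \cite{Can96} and Russell and Sundaram \cite{RS98}.
That class contains $\class{P}^{\class{NP}}$, and Cai \cite{Cai07} proved that
it is contained in $\class{ZPP}^{\class{NP}}$.
Fortnow, Impagliazzo, Kabanets, and Umans \cite{FIKU08} extended Cai's theorem
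to succinct zero-sum games.
Up to zero-error Turing reductions, then, two competing classical proofs are
worth as much as one proof.

With quantum messages the model defines the class $\QRG$.
It coincides with the second level of the quantum polynomial hierarchy
\cite{GSSSY22} and with the whole entangled version of that hierarchy
\cite{GY24}.
Jain and Watrous \cite{JW09} proved $\QRG\subseteq\PSPACE$.
Ghosh and Watrous \cite{GW20} introduced two subclasses: $\CQRG$, where Alice's
message is classical, and $\MQRG$, where the referee reduces Alice's message to
a classical measurement outcome before touching Bob's.
They proved
\begin{equation}
  \CQRG\subseteq\exists\cdot\PP
  \qquad\text{and}\qquad
  \MQRG\subseteq\class{P}\cdot\PP,
\end{equation}
where the right-hand sides equal $\class{NP}^{\PP}$ and $\PP^{\PP}$,
respectively \cite{Tor91}.
We know of no later improvement to these bounds.

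The main result of this paper is that
\begin{equation}
  \CQRG\subseteq\MQRG\subseteq\class{P}^{\PP}\cap\class{ZPP}^{\QMA}.
\end{equation}
The bound $\class{P}^{\PP}$ removes the outer quantifier from both earlier
results.
No relativizing proof can lower it to $\PP$, because Beigel \cite{Bei94} gave
an oracle relative to which $\class{P}^{\class{NP}}\not\subseteq\PP$.
The bound $\class{ZPP}^{\QMA}$ removes counting altogether.
Since $\class{co-QMA}\subseteq\CQRG$, it shows that $\CQRG$, $\MQRG$, and
$\QMA$ are equivalent under zero-error Turing reductions.
We do not know how to derive either bound from the other.

Both algorithms let Bob run an online learning procedure against Alice's best
responses, as is done classically in \cite{FIKU08}.
With a $\PP$ oracle Bob can use matrix multiplicative weights
\cite{AK16,JW09}, and the proof is short.
A $\QMA$ oracle presents two difficulties.
It is not known to give access to the Gibbs states on which that method and the
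online learner of \cite{ACHKN18} are based, and it neither reveals a witness nor
samples the outcomes of a measurement on one.
We overcome the first with a new online learner for quantum states that needs
only estimates of largest eigenvalues.
We overcome the second by using online learning to recover classical
descriptions of near-optimal witnesses.
The closest precedent for such descriptions is the work of Aaronson and Drucker
\cite{AD14}, where they are supplied as nonuniform advice.
Here they have to be computed.

One would most like to have such bounds for $\QRG$ itself.
We prove that the analogue of Cai's theorem fails for $\QRG$ relative to a
unitary oracle, whereas our proof for $\MQRG$ works relative to every such
oracle.
In the other direction, we prove that $\PP\not\subseteq\QRG$ relative to a
classical oracle, so that $\QRG=\PSPACE$ has no relativizing proof.
Separations of the latter kind were known for hierarchies built from $\QMA$
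oracles \cite{AIK22} or from alternating classical proofs \cite{AB24}, but those
models are not known to simulate two competing quantum proofs.
We do not settle the question, raised in \cite{GW20}, of whether $\QRG$ lies in
the counting hierarchy.

\section{Preliminaries}

We write $\Sigma=\{0,1\}$.
For a Hermitian operator $H$, the largest and smallest eigenvalues are denoted
$\lambda(H)$ and $\lmin(H)$, and $\norm{H}$ is the spectral norm.
The function $\lambda$ is convex, and it is $1$-Lipschitz in this norm.
As in \cite{GW20}, quantum circuits are built from Hadamard, phase-shift,
Toffoli, ancillary, and erasure gates.

\subsection*{Promise problems as oracles}

The class $\QMA$ and the refereed game classes consist of promise problems.
An algorithm with a $\QMA$ oracle must meet its guarantees no matter how queries
outside the promise are answered.
A $\class{ZPP}^{\QMA}$ algorithm is a polynomial-time randomized algorithm of
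this kind that never gives a wrong answer, but may report failure with
probability at most $1/2$.

\subsection*{Counting complexity}

Say that a matrix, with rows and columns indexed by strings of polynomial
length, is \emph{presented} by a string $z$ if the real and imaginary parts of
its entries are $\class{GapP}$ functions of $z$ and the indices, divided by a
positive integer computable from $z$ in polynomial time.
Scalars count as $1\times1$ matrices.
We use the following facts, for which see \cite[Lemmas 4--7]{GW20}.
The measurement operators of a polynomial-time generated family of circuits are
presented by the input string.
Presented matrices are closed under traces, under uniform sums of exponentially
many terms with a common denominator, and under uniform products of polynomially
many factors.
Finally, a presented scalar can be computed exactly in polynomial time with a
$\PP$ oracle.
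Once computed, it can be appended to $z$ and, if positive, used as a divisor.

\subsection*{Three inequalities}

Hoeffding's lemma states that
$\ln\E\exp(\theta X)\leq\theta\E X+\theta^2b^2/8$ for every real $\theta$ and
every random variable $X$ confined to an interval of length $b$.
The Golden--Thompson inequality states that
$\tr\exp(H+J)\leq\tr(\exp(H)\exp(J))$ for Hermitian $H$ and $J$.
The third inequality is a special case of \cite[Theorem 7.1]{Tro12}.

\begin{theorem}[Tropp]
  \label{thm:azuma}
  If $D_1,\ldots,D_N$ is a martingale difference sequence of $d\times d$
  Hermitian matrices with $\norm{D_j}\leq1$, then for every $\eps>0$,
  \begin{equation}
    \Pr\bigl(\norm{D_1+\cdots+D_N}\geq\eps N\bigr)\leq 2d\exp(-N\eps^2/8).
  \end{equation}
\end{theorem}

\section{Referees that measure one message}

A \emph{referee} is a polynomial-time generated family of quantum circuits.
The circuit for input $x$ receives an $n$-qubit register $\reg{A}$ from Alice
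and an $m$-qubit register $\reg{B}$ from Bob, and outputs a bit, with 1 meaning
that Alice wins.
If $R$ is the measurement operator of this outcome, the \emph{value} of the game
is
\begin{equation}
  \omega=\max_\rho\min_\sigma\tr\bigl(R(\rho\otimes\sigma)\bigr)
  =\min_\sigma\max_\rho\tr\bigl(R(\rho\otimes\sigma)\bigr),
\end{equation}
where $\rho$ and $\sigma$ range over the states of $\reg{A}$ and $\reg{B}$.

\begin{definition}
  A promise problem is in $\QRG$ if some referee has $\omega\geq2/3$ on its
  yes-instances and $\omega\leq1/3$ on its no-instances.
  It is in $\MQRG$ if, in addition, the referee has the following form.
  It applies a circuit $P_x$ to $\reg{A}$, measures the output in the standard
  basis to get $y\in\Sigma^k$, and then applies a circuit $Q_x$ to $y$ and
  $\reg{B}$.
  It is in $\CQRG$ if $P_x$ can moreover be taken to be the identity.
\end{definition}

For the next two sections, fix an $\MQRG$ referee and an input $x$, and assume
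$n,m,k\geq1$.
Define operators $E_y$ and $S_y$, lying between $0$ and $\I$, by
\begin{equation}
  \tr(E_y\rho)=\bra{y}P_x(\rho)\ket{y}
  \qquad\text{and}\qquad
  \tr(S_y\sigma)=\bra{1}Q_x(\ket{y}\bra{y}\otimes\sigma)\ket{1},
\end{equation}
and let
\begin{equation}
  \Phi(\rho)=\sum_{y\in\Sigma^k}\tr(E_y\rho)\,S_y.
\end{equation}
Alice wins with probability $\tr(\Phi(\rho)\sigma)$, and so
$\omega=\max_\rho\lmin(\Phi(\rho))$.
A \emph{list average} is an operator $(S_{y_1}+\cdots+S_{y_N})/N$, specified by
the strings $y_1,\ldots,y_N$.

\section{Upper-bound using a PP oracle}

Following Alth\"ofer, Lipton, and Young, Ghosh and Watrous \cite{GW20} replace
$\Phi(\rho)$ by a random list average.
Our first lemma finds such a list deterministically.
It uses the method of conditional expectations, which Wigderson and Xiao
\cite{WX08} applied to sums of random matrices.

\begin{lemma}
  \label{lem:list}
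  Fix a rational $\eps\in(0,1)$.
  Given a string presenting a state $\rho$, a polynomial-time algorithm with a
  $\PP$ oracle can find a list average $L$ of length $O(m)$ such that
  $\norm{L-\Phi(\rho)}\leq\eps$.
\end{lemma}

\begin{proof}
  Draw $y_1,\ldots,y_N$ independently from the distribution
  $y\mapsto\tr(E_y\rho)$, let $L$ be their list average, and let
  $Y=\tr\bigl((L-\Phi(\rho))^{2m}\bigr)$.
  By Theorem~\ref{thm:azuma}, a suitable $N=O(m)$ gives
  \begin{equation}
    \E Y\leq2^m\bigl((\eps/2)^{2m}+2^{m+1}\exp(-N\eps^2/32)\bigr)
    \leq2^{m+1}(\eps/2)^{2m}\leq\eps^{2m}.
  \end{equation}
  Consider the event that $y_1\cdots y_N$ begins with a given prefix.
  Its probability is a presented scalar, and so is the expectation of $Y$ times
  its indicator.
  We can therefore compute conditional expectations of $Y$ exactly.
  Fix the bits of $y_1\cdots y_N$ in order, each time choosing a value of
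  positive conditional probability that does not increase the conditional
  expectation.
  At the end, $\norm{L-\Phi(\rho)}^{2m}\leq Y\leq\eps^{2m}$.
\end{proof}

\begin{theorem}
  \label{thm:ppp}
  $\MQRG\subseteq\class{P}^{\PP}$.
\end{theorem}

\begin{proof}
  Let $\eps=1/60$, $T=m/\eps^2$, and $p=n/\eps$.
  In round $t=1,\ldots,T$, the algorithm holds list averages
  $L_1,\ldots,L_{t-1}$.
  Put
  \begin{equation}
    H_t=\eps\sum_{j<t}(\I-L_j)
    \qquad\text{and}\qquad
    \tau_t=\frac{\exp(H_t)}{\tr\exp(H_t)}.
  \end{equation}
  Because $0\leq H_t\leq\eps T\I$, truncating the exponential series at
  polynomial degree and normalizing gives a presented state $\sigma_t$ with
  $\norm{\sigma_t-\tau_t}_1\leq\eps$.
  The positive semidefinite operator $M_t=\sum_y\tr(S_y\sigma_t)E_y$ is also
  presented, and $\lambda(M_t)\geq\omega$.
  If $\tr M_t=0$, reject.
  Otherwise let $\rho_t=M_t^p/\tr(M_t^p)$ and compute
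  $a_t=\tr(M_t\rho_t)=\tr(\Phi(\rho_t)\sigma_t)$.
  The power mean inequality gives
  \begin{equation}
    a_t=\frac{\tr(M_t^{p+1})}{\tr(M_t^p)}
    \geq\bigl(2^{-n}\tr(M_t^p)\bigr)^{1/p}
    \geq2^{-\eps}\lambda(M_t)\geq\omega-\eps.
  \end{equation}
  If $a_t<1/2$, reject; this is correct because then $\omega<2/3$.
  Otherwise use Lemma~\ref{lem:list} to find $L_t$ with
  $\norm{L_t-\Phi(\rho_t)}\leq\eps$, and note that
  $\tr(L_t\tau_t)\geq1/2-2\eps$.

  If all $T$ rounds are completed, accept.
  To justify this, apply the Golden--Thompson inequality and Hoeffding's lemma
  in each round to get
  \begin{equation}
    \tr\exp\Bigl(-\eps\sum_{t=1}^TL_t\Bigr)
    \leq2^m\prod_{t=1}^T\tr\bigl(\tau_t\exp(-\eps L_t)\bigr)
    \leq2^m\exp\Bigl(-\eps T\Bigl(\frac12-2\eps\Bigr)+\frac{\eps^2T}{8}\Bigr).
  \end{equation}
  Let $\bar L$ and $\bar\rho$ be the averages of the $L_t$ and the $\rho_t$.
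  The left-hand side is at least $\exp(-\eps T\lmin(\bar L))$, so
  $\lmin(\bar L)\geq1/2-4\eps$.
  Hence $\omega\geq\lmin(\Phi(\bar\rho))\geq1/2-5\eps>1/3$.

  Only the lists are carried from one round to the next.
  Each round uses the closure properties of presented matrices a fixed number of
  times, starting from those lists, so the running time is polynomial.
\end{proof}

\section{Upper-bound using a QMA oracle}

We now prove $\MQRG\subseteq\class{ZPP}^{\QMA}$.
The first two lemmas show how to optimize and sample with the oracle, and the
third gives the online learner.
The next two extract classical descriptions of near-optimal states, first for
Bob and then for Alice.

An \emph{explicit operator} is a rational linear combination of $\I$ and the
operators $S_y$, given as a list of terms.
An \emph{explicit function} has the form
\begin{equation}
  \label{eq:explicit}
  G(\rho)=\sum_i\lambda\bigl(H_i+b_i\Phi(\rho)\bigr),
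\end{equation}
with each $H_i$ explicit and each $b_i$ rational.
We write $\max G$ for its maximum over states $\rho$.
Explicit functions are closed under addition and under multiplication by
nonnegative rationals.
The \emph{weight} of an explicit object is the sum of the absolute values of all
its coefficients, and its \emph{size} is its weight plus its description length.
A \emph{family} of explicit functions $G_w$, for $w\in\Sigma^\ell$, is given by
a Boolean circuit that maps $w$ to a description of $G_w$, together with a bound
$W\geq1$ on the weights, written in unary.

In this section, an algorithm is \emph{efficient} if it uses a $\QMA$ oracle and
runs in time polynomial in $\abs{x}$, the size of its input, and the reciprocals
of its error parameters.
We round logarithms and coin biases to polynomially many bits without further
comment, since all tolerances are inverse polynomial.

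\subsection*{Optimization and sampling}

The soundness argument in the next lemma is related to that of
\cite{GW20} and to the fact that one-way measurements do not let $\QMA$ benefit
from unentangled proofs \cite{BCY11}.

\begin{lemma}
  \label{lem:opt}
  Given a family of explicit functions $G_w$ and $\gamma>0$, an efficient
  deterministic algorithm finds a string $w$ with
  $\max G_w\geq\max_{w'}\max G_{w'}-\gamma$, and estimates $\max G_w$ to within
  $\gamma$.
\end{lemma}

\begin{proof}
  Let $V=\max_w\max G_w$.
  It is enough to show that distinguishing $V\geq\theta+\gamma$ from
  $V\leq\theta$ is in $\QMA$.
  Binary search then estimates $V$, also with any prefix of $w$ hard-wired.
  With estimates accurate to $\gamma/(2\ell+2)$, the bits of $w$ can be chosen
  greedily.

  The witness consists of a string $w$, registers $\reg{A}_1,\ldots,\reg{A}_N$,
  and a register $\reg{B}_i$ for each summand of $G_w$ in \eqref{eq:explicit}.
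  The verifier measures $w$, measures each $\reg{A}_j$ using $\{E_y\}$ to get
  $y_j$, and forms the list average $L$ of these outcomes.
  The explicit operators $J_i=H_i+b_iL$ have total weight at most $W$.
  The verifier selects a term $cS_y$ of one of the $J_i$ with probability
  $\abs{c}/W$, runs $Q_x$ on $y$ and $\reg{B}_i$, and multiplies the output bit
  by the sign of $c$ to get a score $Z$.
  A term $c\I$ is treated in the same way with output bit 1, and $Z=0$ if no
  term is selected.
  The verifier accepts with probability $(1+Z)/2$.
  We have
  \begin{equation}
    W\E Z=\E\sum_i\tr(J_i\sigma_i),
  \end{equation}
  where $\sigma_i$ is the state of $\reg{B}_i$ conditioned on
  $w,y_1,\ldots,y_N$.

  An honest prover sends an optimal $w$, independent copies of an optimal
  $\rho$, and top eigenvectors of the operators $H_i+b_i\Phi(\rho)$.
  Then $\E L=\Phi(\rho)$, so $W\E Z=V$.

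  For an arbitrary witness, let $\rho_j$ be the state of $\reg{A}_j$ conditioned
  on $w,y_1,\ldots,y_{j-1}$, and let $\bar\rho$ be the average of the $\rho_j$.
  For every sequence of outcomes,
  \begin{equation}
    \sum_i\tr(J_i\sigma_i)\leq\sum_i\lambda(J_i)
    \leq G_w(\bar\rho)+W\norm{L-\Phi(\bar\rho)}.
  \end{equation}
  The operators $S_{y_j}-\Phi(\rho_j)$ are martingale differences of norm at
  most 1.
  By Theorem~\ref{thm:azuma}, a polynomial $N$ makes
  $\E\norm{L-\Phi(\bar\rho)}\leq\gamma/(2W)$, and then $W\E Z\leq V+\gamma/2$.
  The completeness and soundness therefore differ by at least $\gamma/(4W)$.
\end{proof}

The next lemma adapts classical sampling with an $\class{NP}$ oracle
\cite{Sto83,JVV86} to weights that are known only approximately.

\begin{lemma}
  \label{lem:sample}
  Given a family of explicit functions $G_w$ and $\gamma>0$, let
  $v(w)=\max G_w$.
  An efficient algorithm samples from the distribution
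  $\pi(w)\propto\exp(v(w))$ to within total variation distance $\gamma$.
\end{lemma}

\begin{proof}
  It suffices to achieve distance $7\gamma$ when $\gamma\leq1/100$.
  Write $\mu_\theta=\sum_w\exp(v(w)-\theta)$.
  A \emph{trial} at level $\theta$ draws a pairwise independent hash function
  $h:\Sigma^\ell\to\{1,\ldots,2^s\}$ with uniform values, and sets
  \begin{equation}
    u(w)=v(w)-\ln\bigl(h(w)/2^s\bigr).
  \end{equation}
  By Lemma~\ref{lem:opt}, it finds a string $w$ that maximizes $u$ to within
  $\gamma$, and estimates $u(w)$ to within $\gamma$.
  The trial succeeds, with output $w$, if the estimate is at least $\theta$.
  We run $M=\lceil3/\gamma^2\rceil$ trials at each integer level from
  $\lceil W+\ell+1/\gamma\rceil$ down to $\lfloor-W\rfloor$, and return the
  output of the first success.

  Consider a level with $\mu_\theta\leq\gamma$.
  Success with output $w$ requires $u(w)\geq\theta-\gamma$, which has
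  probability at most $e^\gamma\pi(w)\mu_\theta$.
  Conversely, the trial succeeds whenever $u(w)\geq\theta+2\gamma$ for some $w$.
  For a sufficiently large polynomial $s$, the probability of this event for a
  given $w$ lies between $e^{-3\gamma}\pi(w)\mu_\theta$ and $\pi(w)\mu_\theta$.
  By pairwise independence and inclusion--exclusion, the trial succeeds with
  probability at least
  \begin{equation}
    e^{-3\gamma}\mu_\theta-\mu_\theta^2/2\geq(1-4\gamma)\mu_\theta.
  \end{equation}
  Conditioned on success, it thus outputs each $w$ with probability at most
  $(1+6\gamma)\pi(w)$.

  The initial level has $\mu_\theta\leq\gamma$, and some level in the range has
  $\gamma/e<\mu_\theta\leq\gamma$.
  The probability of continuing past that level is at most
  $(1-\gamma/3)^M\leq\gamma$.
  The total error is at most $7\gamma$.
\end{proof}

\subsection*{An online learner for Bob's state}

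Let $\K$ be the convex hull of the operators $\pm S_y$.
Bob's states matter only as linear functionals on $\K$, and we describe these
functionals as follows.

\begin{definition}
  A \emph{sketch} is a function on Hermitian operators of the form
  \begin{equation}
    f(S)=\frac1M\sum_{i=1}^M\lambda(H_i+S),
  \end{equation}
  where each $H_i$ is explicit and $\lambda(H_i)\geq0$.
  It \emph{$\eps$-approximates} a state $\sigma$ if
  $\abs{f(S)-\tr(S\sigma)}\leq\eps$ for all $S\in\K$.
\end{definition}

If $f$ is a sketch, then $\rho\mapsto f(\pm\Phi(\rho))$ is an explicit function.
Two further properties will be used.
\begin{enumerate}
\item[(a)]
  There is a state $\sigma_f$ with $f(S)\geq\tr(S\sigma_f)$ for all Hermitian
  $S$.
  Indeed, take the uniform mixture of top eigenvectors of the $H_i$.
\item[(b)]
  If $f(S)\leq\tr(S\sigma)+\eps$ for every $S\in\{\pm S_y\}$, then $f$
  $\eps$-approximates $\sigma$.
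  Indeed, the upper bound extends to $\K$ by convexity, and the lower bound
  follows from $f(S)+f(-S)\geq2f(0)\geq0$.
\end{enumerate}

The learner smooths $\lambda$ by random perturbations, in the spirit of
\cite{KV05,RSS12}.
Perturbing in all $2^k$ directions $S_y$ at once would be too costly.
Instead we sum over short words of perturbations, and obtain smoothness in the
direction $S_y$ from the fact that appending $y$ to a word is an injective map.
This step was suggested by Pajor's counting proof of the Sauer--Shelah lemma
\cite{Paj85}.

\begin{lemma}
  \label{lem:learn}
  For $\eps\in(0,1)$ there is an efficiently computable $C=O(km/\eps^3)$ with
  the following property.
  Given $T$ in unary and $\gamma>0$, an efficient algorithm operates in $T$
  rounds.
  In round $t$ it outputs a sketch $f_t$ and then receives an explicit operator
  $L_t\in\K$ of weight at most 1, which may be chosen adaptively.
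  There are states $\sigma_t$, depending only on $L_1,\ldots,L_{t-1}$, such that
  \begin{equation}
    \label{eq:regret}
    \lambda(L_1+\cdots+L_T)\leq\sum_{t=1}^T\tr(L_t\sigma_t)+\eps T+C,
  \end{equation}
  and with probability at least $1-\gamma$, every $f_t$ $\eps$-approximates
  $\sigma_t$.
\end{lemma}

\begin{proof}
  Let $\alpha=\eps/4$, $K=\lceil2(k+1)/\alpha^2\rceil$, and $r=\alpha K$.
  A \emph{word} of length $l\geq0$ is a sequence
  $w=((y_1,\xi_1),\ldots,(y_l,\xi_l))$ with $y_j\in\Sigma^k$ and
  $\xi_j\in\{-1,1\}^K$.
  For Hermitian $H$, define
  \begin{equation}
    P_i(w)=\sum_{j=1}^l\xi_{j,i}S_{y_j},\qquad
    F_w(H)=\frac1K\sum_{i=1}^K\lambda\bigl(H+P_i(w)\bigr),
  \end{equation}
  and, summing over words of all lengths,
  \begin{equation}
    Z(H)=\sum_w\mu(w)\exp\bigl(rF_w(H)\bigr),
    \qquad\text{where}\quad
    \mu(w)=\bigl(2^{-K}e^{-\alpha r}\bigr)^l.
  \end{equation}

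  \emph{Convergence.}
  For independent uniform signs $\zeta_j$, repeated use of the Golden--Thompson
  inequality and of $\cosh(\alpha S_y)\leq e^{\alpha^2/2}\I$ gives
  \begin{equation}
    \E\exp\Bigl(\alpha\lambda\Bigl(H+\sum_{j=1}^l\zeta_jS_{y_j}\Bigr)\Bigr)
    \leq e^{\alpha\lambda(H)}\,\E\tr\exp\Bigl(\alpha\sum_{j=1}^l\zeta_jS_{y_j}\Bigr)
    \leq e^{\alpha\lambda(H)}2^me^{\alpha^2l/2}.
  \end{equation}
  For fixed $y_1,\ldots,y_l$, the sum over signs in $Z(H)$ factors over
  $i=1,\ldots,K$.
  The words of length $l$ therefore contribute at most
  \begin{equation}
    \label{eq:tail}
    2^{kl}e^{-\alpha^2Kl}\Bigl(e^{\alpha\lambda(H)}2^me^{\alpha^2l/2}\Bigr)^K
    \leq e^{r\lambda(H)}\,2^{mK-l}.
  \end{equation}
  The empty word contributes $e^{r\lambda(H)}$.
  Thus $\Psi(H)=\frac1r\ln Z(H)$ is finite and satisfies
  \begin{equation}
    \label{eq:psi}
    \Psi(H)\geq\lambda(H)
    \qquad\text{and}\qquad
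    \Psi(0)\leq(m+1)/\alpha.
  \end{equation}
  Let $\pi_H(w)=\mu(w)\exp(rF_w(H))/Z(H)$.

  \emph{Approximate linearity.}
  Fix $H$, and put $g_w(S)=F_w(H+S)-F_w(H)$ and $g(S)=\E_{w\sim\pi_H}g_w(S)$.
  These functions are convex, vanish at $0$, and are bounded by 1 in absolute
  value on $\K$.
  Let $\sigma_H$ be the mixture, over $w\sim\pi_H$ and uniform $i$, of a top
  eigenvector of $H+P_i(w)$.
  Then $g(S)\geq\tr(S\sigma_H)$ for all Hermitian $S$.

  Fix $y$, and let $w\xi$ denote $w$ followed by $(y,\xi)$.
  Averaging over uniform $\xi$ gives
  \begin{equation}
    \E_\xi F_{w\xi}(H)=F_w(H)+\frac{g_w(S_y)+g_w(-S_y)}{2}.
  \end{equation}
  The words $w\xi$ are distinct, so their total contribution to $Z(H)$ is at
  most $Z(H)$.
  By Jensen's inequality,
  \begin{equation}
    1\geq\E_{w\sim\pi_H}\E_\xi\exp\bigl(r(F_{w\xi}(H)-F_w(H)-\alpha)\bigr)
    \geq\exp\Bigl(r\Bigl(\frac{g(S_y)+g(-S_y)}{2}-\alpha\Bigr)\Bigr).
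  \end{equation}
  For $S=\pm S_y$ we conclude that $g(S)\leq2\alpha-g(-S)\leq2\alpha+\tr(S\sigma_H)$.
  By convexity,
  \begin{equation}
    \label{eq:linear}
    g(S)\leq\tr(S\sigma_H)+2\alpha\qquad\text{for all }S\in\K.
  \end{equation}

  \emph{Regret.}
  For $L\in\K$, convexity gives $g_w(L/K)\leq g_w(L)/K$.
  Hoeffding's lemma and \eqref{eq:linear} then yield
  \begin{equation}
    \Psi(H+L/K)-\Psi(H)\leq\frac1r\ln\E_{w\sim\pi_H}\exp\bigl(\alpha g_w(L)\bigr)
    \leq\frac{g(L)+\alpha/2}{K}\leq\frac{\tr(L\sigma_H)+\eps}{K}.
  \end{equation}
  Take $H_t=(L_1+\cdots+L_{t-1})/K$ and $\sigma_t=\sigma_{H_t}$.
  Summing over $t$ and using \eqref{eq:psi} proves \eqref{eq:regret} with
  $C=K(m+1)/\alpha$.

  \emph{Producing the sketch.}
  Let $H=H_t$.
  By \eqref{eq:tail}, the words longer than $mK+s$ have probability at most
  $2^{-s}$ under $\pi_H$.
  Encode the remaining words as strings of a common length.
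  The values $rF_w(H)+\ln\mu(w)$ form a family of constant explicit functions,
  once strings that encode no word are given a sufficiently negative,
  polynomially bounded value.
  Lemma~\ref{lem:sample} therefore lets us draw independent samples
  $w_1,\ldots,w_M$ from $\pi_H$, with any inverse polynomial error.
  (If the sampler returns no word, use the empty one.)
  By Hoeffding's inequality and a union bound, a polynomial $M$ ensures that,
  except with probability $\gamma/T$,
  \begin{equation}
    \frac1M\sum_{a=1}^Mg_{w_a}(S)\leq g(S)+\alpha
    \qquad\text{for all }S\in\{\pm S_y\}.
  \end{equation}
  Using Lemma~\ref{lem:opt}, shift each of the $MK$ operators $H+P_i(w_a)$ by a
  multiple of $\I$ so that its largest eigenvalue lies in $[0,\alpha]$.
  Let $f_t$ be the sketch formed from the shifted operators.
  By \eqref{eq:linear}, $f_t(S)\leq\tr(S\sigma_t)+4\alpha$ for all
  $S\in\{\pm S_y\}$, and property (b) completes the proof.
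\end{proof}

\subsection*{Extracting near-optimal states}

The next two lemmas share one idea.
A learner proposes a description of a state, and the oracle looks for a nearly
optimal state that the description gets wrong.
If there is one, we tilt the objective slightly in its favor and correct the
learner.
The regret bound limits how often this can happen.
The algorithms are \emph{Las Vegas}: they report failure with probability at
most a given $\gamma$, and any other output is correct.

\begin{lemma}
  \label{lem:bob}
  Let $G$ be an explicit function, $J$ an explicit operator, and $b$ a rational
  number, and let
  \begin{equation}
    \Gamma(\rho,\sigma)=G(\rho)+\tr\bigl((J+b\Phi(\rho))\sigma\bigr).
  \end{equation}
  Given these data and $\eps\in(0,1)$, an efficient Las Vegas algorithm finds a
  sketch $f$ for which there are states $\rho$ and $\sigma$ such that
  $\Gamma(\rho,\sigma)\geq\max\Gamma-\eps$ and $f$ $\eps$-approximates $\sigma$.
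  The size of $f$ is polynomial in $\abs{x}$, $1/\eps$, and $1/\gamma$ alone.
\end{lemma}

\begin{proof}
  Let $\nu=\eps/5$.
  Run the learner of Lemma~\ref{lem:learn} with accuracy $\nu$ for
  $T=\lfloor C/\nu\rfloor+1$ rounds, and let $\delta=\eps/(2T)$.
  In round $t$, with the sketch $f_t$ in hand, define
  \begin{equation}
    \Gamma_t(\rho,\sigma)=\Gamma(\rho,\sigma)+\delta\sum_{j<t}\tr(L_j\sigma),
    \qquad v_t=\max\Gamma_t,
  \end{equation}
  and, for $S\in\{\pm S_y\}$,
  \begin{equation}
    u_t(S)=\max_{\rho,\sigma}\bigl(\Gamma_t(\rho,\sigma)+\delta\tr(S\sigma)\bigr)
    +\delta f_t(-S).
  \end{equation}
  Maximizing over $\sigma$ shows that $v_t$ and $u_t(S)$ are maxima of explicit
  functions.
  By Lemma~\ref{lem:opt} we can find $L_t\in\{\pm S_y\}$ and a number $\Delta$
  that is within $\delta\nu$ of both $u_t(L_t)-v_t$ and $\max_Su_t(S)-v_t$.

  If $\Delta\leq4\delta\nu$, stop and output $f_t$.
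  To see that this is correct, let $(\rho,\sigma)$ maximize $\Gamma_t$.
  Since $\abs{\Gamma_t-\Gamma}\leq\eps/2$ everywhere, this pair maximizes
  $\Gamma$ to within $\eps$.
  For every $S\in\{\pm S_y\}$ we have
  \begin{equation}
    \delta\tr(S\sigma)+\delta f_t(-S)\leq u_t(S)-v_t\leq5\delta\nu,
  \end{equation}
  so $f_t$ $\eps$-approximates $\sigma$ by property (b).

  Otherwise give $L_t$ to the learner and continue, reporting failure if all $T$
  rounds pass.
  Suppose they do, and that every $f_t$ $\nu$-approximates the learner's state
  $\sigma_t$.
  Then
  \begin{equation}
    v_{t+1}=u_t(L_t)-\delta f_t(-L_t)\geq v_t+\delta\bigl(\tr(L_t\sigma_t)+2\nu\bigr)
  \end{equation}
  for each $t$.
  But $v_{T+1}-v_1\leq\delta\lambda(L_1+\cdots+L_T)$, so \eqref{eq:regret} gives
  $2\nu T\leq\nu T+C$, contrary to the choice of $T$.
  Failure thus has probability at most $\gamma$.
  The size bound holds because the learner only receives operators $\pm S_y$.
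\end{proof}

\begin{lemma}
  \label{lem:alice}
  Given an explicit function $G$ and $\eps\in(0,1)$, an efficient Las Vegas
  algorithm finds a list average $L$ for which there is a state $\rho$ such that
  \begin{equation}
    G(\rho)\geq\max G-\eps
    \qquad\text{and}\qquad
    \norm{L-\Phi(\rho)}\leq\eps.
  \end{equation}
  The length of the list is polynomial in $\abs{x}$, $1/\eps$, and $1/\gamma$
  alone.
\end{lemma}

\begin{proof}
  This time the learner is the classical multiplicative weights rule
  \cite{FS97} on $\Sigma^k$.
  Let $\nu=\eps/9$, $T=\lfloor k/\nu^2\rfloor+1$, and $\delta=\eps/(4T)$.
  At the start of round $t$ we hold functions $g_j(S)=f_j(s_jS)$ for $j<t$,
  where $s_j$ is a sign and $f_j$ is a sketch that $\nu$-approximates some
  state.
  In particular, $g_j$ is convex and $\abs{g_j}\leq2$ on $\K$.
  Define
  \begin{equation}
    G_t(\rho)=G(\rho)+\delta\sum_{j<t}g_j(\Phi(\rho)),\qquad
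    v_t=\max G_t,\qquad
    q_t(y)\propto\exp\Bigl(\nu\sum_{j<t}g_j(S_y)\Bigr).
  \end{equation}
  Use Lemma~\ref{lem:sample} to draw polynomially many samples from $q_t$, and
  let $L_t$ be their list average.
  By Theorem~\ref{thm:azuma} we can arrange that, except with probability
  $\gamma/(2T)$,
  \begin{equation}
    \label{eq:empirical}
    \bigl\lVert L_t-\E_{y\sim q_t}S_y\bigr\rVert\leq\nu.
  \end{equation}
  For each $s\in\{-1,1\}$, use Lemma~\ref{lem:opt} to estimate
  \begin{equation}
    \Delta_s=\max_\rho\Bigl(G_t(\rho)+\delta\lambda\bigl(s(\Phi(\rho)-L_t)\bigr)\Bigr)-v_t
  \end{equation}
  to within $\delta\nu$.
  If both estimates are at most $8\delta\nu$, stop and output $L_t$.
  In that case any maximizer $\rho$ of $G_t$ has
  $\norm{\Phi(\rho)-L_t}\leq9\nu=\eps$.
  It also has $G(\rho)\geq\max G-\eps$, because $\abs{G_t-G}\leq\eps/2$.

  Otherwise choose a sign $s_t$ whose estimate exceeds $8\delta\nu$, so that
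  $\Delta_{s_t}\geq7\delta\nu$.
  Apply Lemma~\ref{lem:bob}, with accuracy $\delta\nu$ and failure probability
  $\gamma/(2T)$, to
  \begin{equation}
    \Gamma(\rho,\sigma)=G_t(\rho)+\delta s_t\tr\bigl((\Phi(\rho)-L_t)\sigma\bigr).
  \end{equation}
  This gives a sketch $f_t$ and a pair $(\rho,\sigma)$ such that $f_t$
  $\nu$-approximates $\sigma$ and $\Gamma(\rho,\sigma)\geq v_t+6\delta\nu$.
  Proceed to the next round.
  Report failure if a subroutine fails or if all $T$ rounds pass.

  Suppose that all $T$ rounds pass and that \eqref{eq:empirical} holds in each.
  With $(\rho,\sigma)$ the pair from round $t$,
  \begin{equation}
    \begin{aligned}
      v_{t+1}&\geq G_t(\rho)+\delta s_t\tr(\Phi(\rho)\sigma)-\delta\nu\\
      &\geq v_t+\delta s_t\tr(L_t\sigma)+5\delta\nu
      \geq v_t+\delta\bigl(\E_{y\sim q_t}g_t(S_y)+3\nu\bigr).
    \end{aligned}
  \end{equation}
  On the other hand, each $\Phi(\rho)$ is a convex combination of the $S_y$, so
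  \begin{equation}
    \frac{v_{T+1}-v_1}{\delta}\leq\max_y\sum_{t=1}^Tg_t(S_y)
    \leq\frac1\nu\ln\sum_y\exp\Bigl(\nu\sum_{t=1}^Tg_t(S_y)\Bigr)
    \leq\frac k\nu+\sum_{t=1}^T\bigl(\E_{y\sim q_t}g_t(S_y)+2\nu\bigr),
  \end{equation}
  where the last step applies Hoeffding's lemma once per round.
  Together these give $\nu T\leq k/\nu$, contrary to the choice of $T$.
  Failure thus has probability at most $\gamma$.

  The size bound on $f_t$ does not depend on $G_t$.
  Hence the functions $G_t$ remain of polynomial size, and the algorithm is
  efficient.
\end{proof}

\begin{theorem}
  \label{thm:zpp}
  $\MQRG\subseteq\class{ZPP}^{\QMA}$.
\end{theorem}

\begin{proof}
  Let $\eps=1/60$.
  Run the learner of Lemma~\ref{lem:learn} with accuracy $\eps$ and failure
  probability $1/4$ for $T=\lceil C/\eps\rceil$ rounds.
  In round $t$, let $G_t(\rho)=f_t(\Phi(\rho))$ and estimate $\max G_t$ to
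  within $\eps$.
  If the estimate is below $1/2$, reject.
  This is always correct, since property (a) gives
  \begin{equation}
    \omega\leq\max_\rho\tr\bigl(\Phi(\rho)\sigma_{f_t}\bigr)\leq\max G_t<2/3.
  \end{equation}
  Otherwise apply Lemma~\ref{lem:alice} to $G_t$, with accuracy $\eps$ and
  failure probability $1/(4T)$.
  This gives a list average $L_t$ and an associated state $\rho_t$.
  Give $-L_t$ to the learner.
  The lengths of these lists do not depend on $G_t$, so all sizes stay
  polynomial.

  After $T$ rounds, let $\bar L$ and $\bar\rho$ be the averages of the $L_t$ and
  the $\rho_t$, and estimate $\lmin(\bar L)=-\lambda(-\bar L)$ to within $\eps$.
  Accept if the estimate is at least $1/2-7\eps$, and report failure if not.
  Acceptance is always correct, because it implies
  \begin{equation}
    \omega\geq\lmin(\Phi(\bar\rho))\geq\lmin(\bar L)-\eps\geq1/2-9\eps>1/3.
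  \end{equation}

  With probability at least $1/2$, no call to Lemma~\ref{lem:alice} fails and
  every $f_t$ $\eps$-approximates $\sigma_t$.
  In that event, if the algorithm does not reject, then
  \begin{equation}
    \tr(L_t\sigma_t)\geq G_t(\rho_t)-2\eps\geq\max G_t-3\eps\geq1/2-4\eps
  \end{equation}
  for every $t$.
  By \eqref{eq:regret}, $\lmin(\bar L)\geq1/2-6\eps$, and the algorithm accepts.
\end{proof}

A referee that ignores Alice and runs a $\QMA$ verifier on Bob's message shows
that $\class{co-QMA}\subseteq\CQRG$.
This gives the converse reduction in the following corollary.

\begin{cor}
  $\class{ZPP}^{\CQRG}=\class{ZPP}^{\MQRG}=\class{ZPP}^{\QMA}$.
  Moreover, if $\QMA=\class{BQP}$ as classes of promise problems, then
  $\CQRG=\MQRG=\class{BQP}$.
\end{cor}

\section{Oracle separations for QRG(1)}

\subsection*{The measurement hypothesis is needed}

A \emph{unitary oracle} \cite{AK07} is a sequence of unitary operators that
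quantum circuits may use as gates, together with their inverses and controlled
versions.
The proof of Theorem~\ref{thm:zpp} uses $P_x$ and $Q_x$ only by running them
inside the verifier of Lemma~\ref{lem:opt}.
It therefore holds relative to every unitary oracle.
To show that it does not extend to $\QRG$, we hide a classical game in random
bases.
Two known results are needed.
\begin{enumerate}
\item
  For each $k\geq2$ there are two distinct binary words, of a common length at
  most $\exp(O(\log^2k))$, in which every word of length at most $k$ occurs
  equally often as a subsequence (Dud\'{\i}k and Schulman \cite{DS03}).
\item
  Let $F$ be a real function of two independent Haar-random $D\times D$
  unitaries that is $\Lambda$-Lipschitz in the Euclidean metric on their
  entries.
  Then $\Pr(\abs{F-\E F}\geq t)\leq2\exp(-cDt^2/\Lambda^2)$ for an absolute
  constant $c>0$ (Meckes and Meckes \cite{MM13}).
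\end{enumerate}

\begin{lemma}
  \label{lem:moments}
  For all large $\ell$ there are two distributions on Hermitian unitary
  operators $W$ acting on $\ell+\ell$ qubits, with the following properties.
  The game with $R=(\I-W)/2$ always has value 1 under the first distribution and
  value 0 under the second.
  Yet every polynomial in the entries of $W$ of degree at most
  $2^{c'\sqrt\ell}$ has the same expectation under both, where $c'>0$ is an
  absolute constant.
\end{lemma}

\begin{proof}
  Let $D=2^\ell$.
  Take Dud\'{\i}k--Schulman words over $\{a,b\}$ of length at most $D$, with
  $k=2^{\Omega(\sqrt\ell)}$.
  Adding or deleting a common first or last letter preserves equality of the
  subsequence counts up to length $k$, by induction on the length of the
  subsequence.
  Delete the longest common suffix, so that the first word, say, ends in $a$ and
  the second in $b$.
  Then add a common prefix so that each word has exactly $D$ copies of each
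  letter.

  Each word defines a game in which Alice picks an occurrence of $a$, Bob picks
  an occurrence of $b$, and the later position wins.
  The two games have values 1 and 0.
  Let $W_0$ be the diagonal operator on $\mathbb{C}^D\otimes\mathbb{C}^D$ with
  entry $-1$ where Alice wins and $1$ elsewhere.
  Put
  \begin{equation}
    W=(U\otimes V)W_0(U\otimes V)^*
  \end{equation}
  for independent Haar-random $U$ and $V$.
  This change of bases preserves the value.

  By Schur--Weyl duality, $\E W^{\otimes j}$ is the orthogonal projection of
  $W_0^{\otimes j}$ onto the span of the operators $P_\pi\otimes P_\tau$, where
  $P_\pi$ permutes Alice's $j$ tensor factors and $P_\tau$ permutes Bob's.
  It is thus determined by the numbers
  $\tr\bigl(W_0^{\otimes j}(P_\pi\otimes P_\tau)\bigr)$.
  Such a number is a sum over assignments of an $a$-position to each cycle of
  $\pi$ and a $b$-position to each cycle of $\tau$.
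  Group the assignments by the set of positions they use.
  The contribution of a set depends only on the subsequence it spells, which has
  length at most $2j$.
  The two words therefore give the same $\E W^{\otimes j}$ whenever $2j\leq k$.
\end{proof}

\begin{theorem}
  \label{thm:unitary}
  There is a unitary oracle relative to which
  $\QRG\not\subseteq\class{BPP}^{\QMA}$, and hence $\MQRG\neq\QRG$.
\end{theorem}

\begin{proof}
  The oracle consists of Hermitian unitaries $W_\ell$ on $2\ell$ qubits, each
  defining a game $(\I-W_\ell)/2$ of value 0 or 1.
  The set of strings $0^\ell$ for which the value is 1 is in $\QRG$, because the
  referee can measure $W_\ell$ with one controlled query.

  Consider a $\class{BPP}^{\QMA}$ machine on input $0^\ell$, with all oracle
  unitaries other than $W=W_\ell$ fixed.
  We may take its queries to be verification circuits of size at most $s$, where
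  $s$ is polynomial in $\ell$.
  The acceptance operator $M$ of such a circuit acts on at most $s$ qubits, and
  its entries are polynomials of degree at most $2s$ in the entries of $W$.
  Let $\lambda_1$ and $\lambda_0$ be the expectations of $\lambda(M)$ under the
  two distributions of Lemma~\ref{lem:moments}.
  Since $\lambda(M)$ is a $6s$-Lipschitz function of $(U,V)$, it deviates from
  its expectation by $1/50$ or more with probability at most
  $\beta=2\exp(-\Omega(2^\ell/s^2))$.

  Let $p=50s$.
  For large $\ell$, the expectation of $\tr(M^p)$ is the same under both
  distributions, and $\beta\leq50^{-p}$.
  Hence
  \begin{equation}
    \lambda_1^p\leq\E\tr(M^p)\leq2^s\bigl((\lambda_0+1/50)^p+\beta\bigr)
    \leq2^s(\lambda_0+2/50)^p,
  \end{equation}
  which gives $\lambda_1\leq\lambda_0+0.06$.
  The same holds with the indices exchanged.
  There are only $2^{\mathrm{poly}(\ell)}$ possible queries.
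  By a union bound, each of the two distributions contains a $W$ for which
  $\abs{\lambda(M)-\lambda_1}\leq0.08$ for all queries simultaneously.

  Answering ``yes'' exactly when $\lambda_1\geq1/2$ is consistent with the
  $\QMA$ promise for both of these choices of $W$.
  With these answers the machine behaves identically in the two cases, so it is
  wrong in one of them.
  Diagonalizing over all machines, each time with a length $\ell$ too large to
  have been queried earlier, produces the oracle.
\end{proof}

\subsection*{Unrestricted games do not capture counting}

Now let the referee make $q$ quantum queries to a string $X\in\Sigma^N$, and let
$R_X$ and $\omega_X$ denote its measurement operator and value.
Write $X^i$ for $X$ with bit $i$ flipped.
We show that a random flip rarely changes the value much.
The hybrid argument of \cite{BBBV97} controls the effect of a flip on fixed
strategies, but the players may change their strategies in response.
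To rule this out, we follow an entropy-regularized equilibrium continuously from
the trivial game, as in the quantal response method of \cite{MP95}.

For Hermitian $G$ on $(\reg{A},\reg{B})$, write
$G(\rho,\sigma)=\tr(G(\rho\otimes\sigma))$.
The function $G(\rho,\sigma)+\mathrm{H}(\rho)-\mathrm{H}(\sigma)$, with
$\mathrm{H}$ the von Neumann entropy in natural units, is concave in $\rho$ and
convex in $\sigma$.
Fix a saddle point $(\rho,\sigma)$ and call it the \emph{equilibrium} of $G$.
By the Gibbs variational principle,
\begin{equation}
  \label{eq:gibbs}
  \rho\propto\exp\bigl(\tr_{\reg{B}}(G(\I\otimes\sigma))\bigr)
  \qquad\text{and}\qquad
  \sigma\propto\exp\bigl(-\tr_{\reg{A}}(G(\rho\otimes\I))\bigr).
\end{equation}
Let $u$ and $v$ be the purifications obtained by vectorizing $\sqrt\rho$ and
$\sqrt\sigma$, and let $\psi=u\otimes v$.
Operators on $(\reg{A},\reg{B})$ act as the identity on the purifying spaces.

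\begin{lemma}
  \label{lem:stable}
  Let $G$ and $G'$ be Hermitian, use primes for the equilibrium of $G'$, and put
  $\Delta=G-G'$ and $d=(\norm{u-u'}^2+\norm{v-v'}^2)^{1/2}$.
  Then
  \begin{equation}
    d\leq2\norm{\Delta}
    \qquad\text{and}\qquad
    d\leq\norm{\Delta\psi}+\norm{\Delta\psi'}+\norm{\Delta}\,d^2.
  \end{equation}
\end{lemma}

\begin{proof}
  Jensen's inequality, applied in the eigenbases of $\rho$ and $\rho'$, gives
  \begin{equation}
    \tr\bigl(\rho(\ln\rho-\ln\rho')\bigr)
    \geq-2\ln\tr\bigl(\sqrt\rho\sqrt{\rho'}\bigr)
    \geq2-2\langle u,u'\rangle=\norm{u-u'}^2.
  \end{equation}
  Add this to its three counterparts and substitute \eqref{eq:gibbs}:
  \begin{equation}
    \begin{aligned}
      2d^2&\leq\tr\bigl((\rho-\rho')(\ln\rho-\ln\rho')\bigr)
      +\tr\bigl((\sigma-\sigma')(\ln\sigma-\ln\sigma')\bigr)\\
      &=G(\rho-\rho',\sigma)-G'(\rho-\rho',\sigma')
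      -G(\rho,\sigma-\sigma')+G'(\rho',\sigma-\sigma')\\
      &=\Delta(\rho,\sigma')-\Delta(\rho',\sigma).
    \end{aligned}
  \end{equation}
  With $a=u\otimes v'$ and $b=u'\otimes v$, the last expression equals
  $\operatorname{Re}\langle a-b,\Delta(a+b)\rangle$.
  Since $\norm{a-b}\leq2d$, we get $d\leq\norm{\Delta(a+b)}$.
  The first claim is immediate, and the second follows from the identity
  $a+b=\psi+\psi'-(u-u')\otimes(v-v')$.
\end{proof}

\begin{theorem}
  \label{thm:sens}
  For independent and uniform $X\in\Sigma^N$ and $i\in\{1,\ldots,N\}$,
  \begin{equation}
    \Pr\bigl(\abs{\omega_X-\omega_{X^i}}\geq1/3\bigr)
    =O\bigl(q^2(n+m)^6/N\bigr).
  \end{equation}
\end{theorem}

\begin{proof}
  Let $R=R_X$, $R'=R_{X^i}$, and $B=12(n+m)$.
  For $j=0,\ldots,16B^2$, let $\beta_j=j/(16B)$.
  Let $\psi_j$ and $\psi'_j$ be the equilibrium vectors of $\beta_jR$ and
  $\beta_jR'$, and let $d_j$ be the distance between these equilibria as in
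  Lemma~\ref{lem:stable}.
  Call $(X,i)$ \emph{good} if, for all $j\geq1$,
  \begin{equation}
    \label{eq:good}
    \norm{(R-R')\psi_j}\leq\frac1{16B^2}
    \qquad\text{and}\qquad
    \norm{(R-R')\psi'_j}\leq\frac1{16B^2}.
  \end{equation}

  For a good pair we claim that $d_j\leq1/(4B)$ for all $j$.
  Clearly $d_0=0$.
  If the claim holds for $j-1$, the first bound in Lemma~\ref{lem:stable} and
  the triangle inequality give $d_j\leq d_{j-1}+4/(16B)\leq1/(2B)$.
  As $\norm{R-R'}\leq1$, the second bound then gives
  \begin{equation}
    d_j\leq\frac1{8B}+Bd_j^2\leq\frac1{8B}+\frac{d_j}2,
  \end{equation}
  which proves the claim.
  Let $\psi$ and $\psi'$ be the vectors at the last index, where $\beta_j=B$.
  The entropy terms are at most $n$ and $m$, so $\langle\psi,R\psi\rangle$ is
  within $1/12$ of $\omega_X$, and $\langle\psi',R'\psi'\rangle$ is within
  $1/12$ of $\omega_{X^i}$.
  These two inner products differ by at most
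  $\norm{(R-R')\psi}+2\norm{\psi-\psi'}\leq1/B\leq1/12$.
  Thus $\abs{\omega_X-\omega_{X^i}}\leq1/4$ for good pairs.

  It remains to count the pairs that are not good.
  The operator $R_X$ is a product of fixed contractions and $2q$ queries.
  For any unit vector $\phi$, the hybrid argument gives
  $\norm{(R_X-R_{X^i})\phi}\leq2\sum_{t=1}^{2q}\norm{\Pi_i\phi_t}$.
  Here $\phi_t$ is the vector just before query $t$ when $R_X$ is applied to
  $\phi$, and $\Pi_i$ projects onto query location $i$.
  By the Cauchy--Schwarz inequality,
  \begin{equation}
    \sum_{i=1}^N\norm{(R_X-R_{X^i})\phi}^2\leq16q^2.
  \end{equation}
  The vector $\psi_j$ depends only on $X$, so by Markov's inequality the first
  condition in \eqref{eq:good} fails with probability $O(q^2B^4/N)$ for each
  $j$.
  The same is true of the second, because $(X^i,i)$ is distributed like $(X,i)$.
  A union bound over $j$ finishes the proof.
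\end{proof}

\begin{cor}
  There is a classical oracle relative to which $\PP\not\subseteq\QRG$, and
  hence $\QRG\neq\PSPACE$.
\end{cor}

\begin{proof}
  Flipping a random bit of a random $X\in\Sigma^N$ changes the majority function
  with probability $\Theta(N^{-1/2})$.
  By Theorem~\ref{thm:sens}, a referee for majority needs
  $q^2(n+m)^6=\Omega(\sqrt N)$.
  For $N=2^\ell$ this excludes all referees of size polynomial in $\ell$.
  The usual diagonalization now keeps out of $\QRG$ the $\PP$ language of
  strings $0^\ell$ for which the oracle contains more than half of
  $\Sigma^\ell$.
\end{proof}

\section{Conclusion}

Once one of the two messages is measured, a one-turn quantum refereed game can
be decided in $\class{P}^{\PP}$, and it is no harder than $\QMA$ under
zero-error reductions.
Derandomizing the latter reduction would put $\class{S}_2^p$ in
$\class{P}^{\QMA}$.

For unrestricted referees, $\PSPACE$ remains the best unrelativized upper-bound,
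and containment in the counting hierarchy remains open.
Our separations constrain both possible outcomes.
By Lemma~\ref{lem:moments}, games of value 0 and 1 can agree on every polynomial
in $R$ of polynomial degree that is invariant under local changes of basis, so
traces of such expressions cannot by themselves decide $\QRG$.
A proof that $\QRG=\PSPACE$, on the other hand, would have to be
nonrelativizing.
It might, for example, use arithmetization, as does Liu's recent proof that
$\class{QIP}(2)=\PSPACE$ \cite{Liu26}.

\end{document}
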